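\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, bm, tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bs}{\bm{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{1}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\dbr}[1]{\left\langle\!\left\langle #1 \right\rangle\!\right\rangle}
\DeclareMathOperator{\Gr}{Gr}
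\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Orlov}{Orlov}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}

\title{Residues and the LG/CY Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Shoemaker's LG/CY correspondence for a Fermat polynomial with an admissible group of symmetries in $SL_N$. The correspondence identifies the narrow and ambient quantum $D$-modules after analytic continuation, and matches their integral structures through Orlov's equivalence. On $K$-theory this equivalence is division with remainder, and the two theories are the right and left residues of one scalar function built from the remainder. The proof does not use the crepant transformation conjecture, quantum Serre duality, or the local GW/FJRW correspondence.
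\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sh}, Shoemaker proved an LG/CY correspondence for quantum $D$-modules with their integral structures. Let
\[ w = x_1^{d_1} + \cdots + x_N^{d_N}, \qquad \textstyle\sum_j 1/d_j = 1, \]
let $G \leq SL_N(\CC)$ be an admissible group of diagonal symmetries of $w$, and let $\cZ \subset \PP(G)$ be the Calabi--Yau hypersurface defined by $w$. Following \cite{LPS}, his proof reaches the bottom arrow of the square
\begin{equation}\label{e:square}
\begin{tikzcd}[column sep=large]
{[\CC^N/G]} \ar[d, "\text{local GW/FJRW}"'] \ar[r, leftrightarrow, "\text{CTC}"] & \operatorname{tot}\cO_{\PP(G)}(-d) \ar[d, "\text{QSD}"] \\
(w, G) \ar[r, leftrightarrow, "\text{LG/CY}"] & \cZ
\end{tikzcd}
\end{equation}
by way of the other three. Here CTC is the crepant transformation conjecture and QSD is quantum Serre duality. The purpose of this paper is to prove the bottom arrow by itself.

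\begin{theorem}[Theorem~\ref{t:LGCY}]\label{t:intro}
The pullbacks under the mirror maps of the narrow quantum $D$-module of $(w,G)$ and the ambient quantum $D$-module of $\cZ$ continue analytically to a common base. For each $l \in \ZZ$, continuation along the $l$th path gives a gauge equivalence between them. It is polynomial in $z$, multiplies the pairing by $-1$, and acts on integral structures by the $l$th Orlov equivalence.
\end{theorem}

\subsection{The idea of the proof}
Both integral structures are quotients of the representation ring $R$ of the one-dimensional group $\widetilde G = G \cdot \CC^*$. Let $\kappa \in R$ be the Koszul class of the origin and let $\eta$ be the character of $w$. Orlov's equivalence sends the Koszul factorization twisted by $Q \in R$ to the class $P|_\cZ$ for which
\[ f = \kappa Q + (1 - \eta) P \]
has all its weights in the window $[l, l+d-1]$. Put $q_j = 1/d_j$ and consider
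\[ t^s\, \Gamma(1-s) \prod_j \Gamma(q_j s + a_j) \cdot f\big(e^{2\pi i (q_1 s + a_1)}, \ldots, e^{2 \pi i (q_N s + a_N)}\big). \]
The factor $1 - \eta$ cancels the poles at $s \geq 1$, so the residues there depend only on $Q$. They give the FJRW $I$-function paired with $Q$. The factor $\kappa$ cancels the poles at $s \leq 0$, so the residues there depend only on $P$. They give the Gromov--Witten $I$-function paired with $P$. The window condition makes the integral over $\operatorname{Re} s = 1/2$ converge, and so the two sums continue each other up to sign. Gaussian elimination then passes from $I$-functions to $D$-modules.

We use the standard properties of the objects in the statement, together with a mirror theorem for each of the two theories. The one for $\cZ$ is quoted from \cite{CCIT3}. The one for $(w,G)$ is proved in the Appendix, so that no arrow of \eqref{e:square} enters through a citation. Section~\ref{s:cube} is a complement, which recovers the other two theorems of the introduction of \cite{Sh}.

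\subsection{Connections to other work}
Theorem~\ref{t:intro} is due to Chiodo--Iritani--Ruan \cite{CIR} when $G$ is generated by the grading element, after the work of Chiodo--Ruan \cite{ChR} on the quintic. It is due to Shoemaker \cite{Sh} in general. The proof in \cite{CIR} works with equivariantly twisted theories, computes a connection matrix, compares it with Orlov's functor, and constructs a global hypergeometric $D$-module. The proof in \cite{Sh} combines the equivariant crepant transformation theorem \cite{CIJ}, the comparison of twisted cones in \cite{LPS}, and the narrow quantum Serre duality of \cite{Sh1}. Our comparison of the two theories has no equivariant parameter and no non-compact target, and it computes neither a connection matrix nor the rank of a hypergeometric system. The recent all-genus work \cite{CCF} takes the genus zero continuation formula of \cite{ChR} as an input.

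Several of our tools are borrowed. Mellin--Barnes integrals were related to derived equivalences by Borisov--Horja \cite{BH}. Inserting the character of a brane in the integrand, and reading the window as the condition for convergence, are ideas of Hori--Romo \cite{HR}, building on \cite{HHP}. Aleshkin--Liu \cite{AL} used them to prove wall-crossing for quasimap central charges, and theirs is the closest precedent for Section~\ref{ss:res}. The lift in Proposition~\ref{p:orlov} is the round-down of \cite{Sh}; see also \cite{Seg, Shi}. Birkhoff factorization of derivatives of an $I$-function comes from \cite{CG, Gu}, and is used for analytic continuation in \cite{Iri, CIJ}. The Appendix combines the light markings of Ross--Ruan \cite{RR} with the commutativity argument behind the unfolding theorem of Hertling--Manin \cite{HM}.

\section{Setup}

Let $N \geq 2$, and let $c_1, \ldots, c_N$ be positive integers with greatest common divisor one, each dividing $d = \sum c_j$. Put $d_j = d/c_j$, $q_j = 1/d_j$, $\bq = (q_1, \ldots, q_N)$ and $w = \sum x_j^{d_j}$. For a vector $v$ write $|v| = \sum v_j$ and $\be(v) = (e^{2 \pi i v_j})_j$. Fix a group $G \leq SL_N(\CC)$ of diagonal symmetries of $w$ which contains $\jj = \be(\bq)$.

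Each $g \in G$ equals $\be(m(g))$ for a unique $m(g) \in [0,1)^N$, and $\age(g) = |m(g)|$ is an integer. Let $N_g$ be the number of $j$ with $m_j(g) = 0$. We call $g$ \emph{narrow} if $N_g = 0$.

Let $\widetilde G = \{ g\, \be(s \bq) : g \in G,\ s \in \CC\}$, and define
\[ \cZ = \{w = 0\} \subset \PP(G) = [(\CC^N \setminus 0)/\widetilde G]. \]
The \emph{weight} $\wt(\xi) \in \ZZ$ of a character $\xi$ of $\widetilde G$ is given by $\xi(\be(s\bq)) = e^{2 \pi i s \wt(\xi)/d}$. The coordinate characters $\rho_j$ have weights $c_j$. The character $\eta = \rho_1 \cdots \rho_N = \rho_j^{d_j}$ has weight $d$ and kernel $G$.

We view elements of the representation ring $R$ of $\widetilde G$ as functions on $\widetilde G$. Let $W_l \subset R$ be the span of the characters with weight in $[l, l+d-1]$, and let
\[ \kappa = \prod_{j=1}^N (1 - \rho_j^{-1}). \]

\begin{lemma}\label{l:div}
For each $Q \in R$ there is a unique $P = P_l(Q) \in R$ such that $\kappa Q + (1 - \eta) P \in W_l$. The map $P_l \colon R \to R$ is an additive bijection.
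\end{lemma}

\begin{proof}
In both $\kappa$ and $1 - \eta$, the terms of highest and lowest weight are units, and their weights differ by $d$. Division with remainder gives $R = W_l \oplus (1-\eta) R$ and $R = W_l \oplus \kappa R$. The first decomposition defines $P_l$ and the second defines its inverse.
\end{proof}

\section{Categories of factorizations}

Let $D(w,G)$ be the derived category of $\widetilde G$-equivariant factorizations of $w$. For a character $\xi$, let $\bk(\xi)$ be the structure sheaf of the origin twisted by $\xi$. By linearity we obtain $K$-classes $\bk(Q)$ for $Q \in R$. These are the classes of the objects pushed forward from $D(BG)$.

We recall Orlov's equivalence in the form used in \cite{Sh}. Add a coordinate $p$, on which $\widetilde G$ acts by $\eta^{-1}$ and a further torus $\CC^*_R$ acts with weight one. Consider equivariant factorizations of $pw$ on $\CC^N \times \CC$. We suppress twists by $\CC^*_R$, since they are even shifts.

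On $\{p \neq 0\}$ these factorizations form $D(w,G)$. On $\{x \neq 0\}$ they form a category equivalent to $D(\cZ)$ \cite{Isik, Shi, Hir}, and the equivalence is normalized so that $\cO_{\{p=0\}}(\xi)$ corresponds to $\cO_\cZ(\xi)$. The \emph{window} is the subcategory generated by the factorizations whose terms are sums of line bundles $\cO(\xi)$ with $\xi \in W_l$. Restriction from the window to either open set is an equivalence \cite{Seg, BFK}. The composite is
\[ \Orlov_l \colon D(w,G) \xrightarrow{\sim} D(\cZ). \]

\begin{proposition}\label{p:orlov}
In $K(\cZ)$ we have $\Orlov_l (\bk(Q)) = P_l(Q)|_\cZ$.
\end{proposition}

\begin{proof}
We may take $Q = \xi$ to be a character. Replacing $\xi$ by $\xi\eta$ changes neither side, because $\bk(\xi \eta) = \bk(\xi)[2]$, $P_l(\xi\eta) = P_l(\xi) + \kappa \xi$ and $\kappa|_\cZ = 0$. So assume $\wt(\xi) \geq l + d$.

Let $K$ be the Koszul factorization of $pw = \sum x_j \cdot p x_j^{d_j - 1}$ which resolves $\cO_{\{x = 0\}}(\xi)$. For each $J \subset \{1, \ldots, N\}$ it has one summand $\cO(\xi_J)$, of parity $|J|$, where $\xi_J = \xi \prod_{j \in J} \rho_j^{-1}$. Choose $n_J \geq 0$ with $\xi_J \eta^{-n_J} \in W_l$, and set
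\[ E = \bigoplus_J p^{-n_J} \cO(\xi_J) \cong \bigoplus_J \cO(\xi_J \eta^{-n_J}), \qquad K \subset E \subset K[p^{-1}]. \]
In this basis every entry of the differential has weight at most $d-1$. A monomial with a negative power of $p$ has weight at least $d$. Hence the differential preserves $E$, and $E$ is the lift of $\bk(\xi)$ to the window.

On $\{x \neq 0\}$ the object $K$ is zero, so $E \cong E/K$. Filter $E/K$ by powers of $p$. The graded pieces are bounded complexes of sums of line bundles on $\{p = 0\}$. Adding up their terms gives $\Orlov_l(\bk(\xi)) = P|_\cZ$ with
\[ P = \sum_J (-1)^{|J|} \xi_J (\eta^{-1} + \cdots + \eta^{-n_J}). \]
Finally $\kappa \xi + (1 - \eta) P = \sum_J (-1)^{|J|} \xi_J \eta^{-n_J}$ lies in $W_l$.
\end{proof}

\section{Structures}

The subscript $-$ will refer to $(w,G)$ and the subscript $+$ to $\cZ$.

\subsection{Quantum $D$-modules}
The narrow state space $H_-$ has a basis $\varphi_g$ indexed by the narrow sectors, and its unit is $\varphi_\jj$. We put $\varphi_g = 0$ if $g$ is not narrow. The grading and pairing are
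\[ \Gr \varphi_g = (\age(g) - 1) \varphi_g, \qquad \langle \varphi_g, \varphi_{g'} \rangle = \delta_{g g', 1}/|G|. \]
FJRW invariants are normalized as in \cite{CIR, Sh}; the formula is recalled in the Appendix.

Let $h = c_1(\cO(\eta))$. The sector $\cZ_g$ has dimension $N_g - 2$, and its unit $\ii_g$ is zero if $N_g \leq 1$. The ambient state space $H_+$ has the basis $h^n \ii_g$ with $0 \leq n \leq N_g - 2$, on which $\Gr$ acts by $n + \age(g)$. The pairing couples $\cZ_g$ with $\cZ_{g^{-1}}$. It is nondegenerate, and is computed by the degree formula
\begin{equation}\label{e:int}
\int_{\cZ_g} \alpha(h) = \frac{1}{|G|} \Res_{h = 0} \frac{h\, \alpha(h)}{\prod_{j : m_j(g) = 0} (q_j h)}.
\end{equation}

In either theory let $T_\nu$ and $T^\nu$ be dual bases. Double brackets denote genus zero correlators with any number of further insertions of $\tau \in H_\pm$. The quantum product $\bullet_\tau$ preserves $H_\pm$ \cite{CIR, Iri2}. The quantum connection is $\nabla_\partial = \partial + z^{-1} (\partial \tau) \bullet_\tau$, with its usual extension in the $z$-direction. Put
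\[ L_\pm(\tau, z) \alpha = \alpha + \sum_\nu \dbr{\frac{\alpha}{-z - \psi}, T_\nu} T^\nu. \]
We use three standard facts \cite{Iri, CIR}.
\begin{itemize}
\item $L_\pm z^{-\Gr}$ is a fundamental solution of $\nabla$ in all directions, including $z$.
\item $L_\pm(\tau, z)^{-1}$ is the adjoint of $L_\pm(\tau, -z)$.
\item $L_\pm(\tau, z)^{-1}$ sends the unit $1$ to $1 + \tau/z + O(z^{-2})$.
\end{itemize}
The pairing of the quantum $D$-module is $S_\pm(u, v) = (2 \pi i z)^{N-2} \langle u(-z), v(z) \rangle$. Therefore
\begin{equation}\label{e:S}
S_\pm(L_\pm z^{-\Gr} \alpha, L_\pm z^{-\Gr} \beta) = (2 \pi i)^{2N-4} [\alpha, \beta],
\end{equation}
where $[\alpha, \beta] := (2 \pi i)^{2-N} \langle (-1)^{\Gr} \alpha, \beta \rangle$.

\subsection{Integral structure}
The integral structures of \cite{Iri, CIR} consist of the flat sections
\[ \bs_\pm(E) = (2 \pi i)^{2 - N} L_\pm z^{-\Gr} \Psi_\pm(E), \qquad \Psi_\pm(E) = \hat\Gamma\, (2 \pi i)^{\deg_0/2} \operatorname{inv}^* \operatorname{ch}(E), \]
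for $E = \bk(Q)$ and $E = P|_\cZ$ respectively. The Chern character of $\bk(Q)$ is $\sum_g (\kappa Q)(g) \varphi_g$ \cite[Proposition~4.3.4]{PV}. Explicitly, then,
\begin{align*}
\Psi_-(Q) &= \frac{1}{2 \pi i} \sum_{g} \prod_j \Gamma(1 - m_j(g)) \, (\kappa Q)(g^{-1})\, \varphi_g, \\
\Psi_+(P) &= \sum_g \hat\Gamma_g(h)\, P(g^{-1} \be(h \bq))\, \ii_g, \qquad \hat\Gamma_g(h) = \frac{\prod_j \Gamma(1 - m_j(g) + q_j h)}{\Gamma(1 + h)}.
\end{align*}
These vectors span $H_-$ and $H_+$, since regular functions on the affine curve $\widetilde G$ have arbitrary jets along the finite set $G$. Define
\[ C = \frac{(-1)^N (2 \pi i)^{1-N}}{|G|}, \qquad \varepsilon_g = \frac{(-1)^{\age(g)}}{\prod_j \Gamma(m_j(g))}\, \varphi_g. \]

\begin{lemma}\label{l:pair}
For every $g \in G$ and every power series $\alpha(h)$,
\begin{align}
[\Psi_-(Q), \varepsilon_g] &= -C\, (\kappa Q)(g), \label{e:pair-} \\
[\Psi_+(P), \hat\Gamma_g \alpha \ii_g] &= 2 i C (-1)^{\age(g)} \Res_{h=0} \frac{\pi^N \alpha(h)\, P(g\, \be(-h\bq)) \sin \pi h}{\prod_j \sin \pi (m_j(g) - q_j h)}. \label{e:pair+}
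\end{align}
\end{lemma}

\begin{proof}
Note that $\age(g^{-1}) = N - N_g - \age(g)$. For narrow $g$ the first formula follows from the definitions, and for other $g$ both sides vanish. For the second, the left side is $(2 \pi i)^{2-N} (-1)^{\age(g^{-1})}$ times
\[ \int_{\cZ_g} \hat\Gamma_{g^{-1}}(-h)\, \hat\Gamma_g(h)\, P(g\, \be(-h \bq))\, \alpha(h). \]
The reflection formula $\Gamma(x) \Gamma(1-x) = \pi / \sin \pi x$ gives
\[ \hat\Gamma_{g^{-1}}(-h)\, \hat\Gamma_g(h) = \frac{\sin \pi h}{\pi h} \prod_{j : m_j(g) = 0} (-q_j h) \prod_{j=1}^N \frac{\pi}{\sin \pi(m_j(g) - q_j h)}. \]
Now apply \eqref{e:int}.
\end{proof}

\begin{lemma}\label{l:U}
There is a linear isomorphism $\UU_l \colon H_- \to H_+$ such that
\[ \UU_l \Psi_-(Q) = \Psi_+(P_l(Q)), \qquad [\UU_l \alpha, \UU_l \beta] = -[\alpha, \beta]. \]
\end{lemma}

\begin{proof}
Orbifold Riemann--Roch and Serre duality on $\cZ$ give $[\Psi_+(P), \Psi_+(P')] = \chi(P|_\cZ, P'|_\cZ)$; see \cite[Section~3.2]{Iri2}. On the other side, the reflection formula gives $\Psi_-(Q') = (C|G|)^{-1} \sum_g Q'(g^{-1}) \varepsilon_g$. By \eqref{e:pair-},
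\[ [\Psi_-(Q), \Psi_-(Q')] = -\frac{1}{|G|} \sum_g (\kappa Q)(g^{-1}) Q'(g) = -\chi(\bk(Q), \bk(Q')). \]
The last equality is obtained by mapping the Koszul factorization, whose terms have alternating sum $\kappa Q$, to the skyscraper sheaf.

An equivalence preserves $\chi$. By Proposition~\ref{p:orlov}, the bijection $P_l$ thus identifies the forms induced by $\Psi_-$ and $\Psi_+$ on $R \otimes \CC$, up to the factor $-1$. The spaces $H_\pm$ are the quotients of $R \otimes \CC$ by the radicals of these forms.
\end{proof}

\section{The LG/CY correspondence}

\subsection{$I$-functions}
For $k \in \ZZ_{\geq 0}^G$ put $k! = \prod k_g!$ and
\[ a = a(k) = \sum_g k_g\, m(g), \qquad \gamma_a(s) = \be(s \bq + a) \in \widetilde G. \]
Note that $|a| \in \ZZ$ and $\eta(\gamma_a(s)) = e^{2 \pi i s}$. In formal variables $u = (u_g)_{g \in G}$, define
\begin{equation}\label{e:bigI}
\cI(u, z) = \sum_k \frac{u^k}{k!\, z^{|k|}} \prod_{j=1}^N \prod_{\substack{0 < b < q_j + a_j \\ b \in q_j + a_j + \ZZ}} (-bz)\; \varphi_{\gamma_a(1)}.
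\end{equation}
As in \cite{Sh}, we use one analytic variable $t$ and formal variables $\bt = (t_g)$ indexed by the elements with $N_g \geq 1$. Define $y$ by
\[ \log y = -\log t - \pi i. \]
Let $I_-$ be $t\, \cI$ evaluated at $u_\jj = t$, at $u_g = t_g$ for $N_g \geq 1$, and at $u_g = 0$ otherwise. With $k$ now supported on $\{g : N_g \geq 1\}$, let
\begin{equation}\label{e:I+}
I_+ = \sum_{k} \sum_{n \geq 0} \frac{\bt^k y^{n + h/z}}{k!\, z^{|k|}} \prod_{b=1}^n (h + bz) \prod_{j=1}^N \frac{\prod_{b \leq 0} (q_j h + bz)}{\prod_{b \leq n q_j - a_j} (q_j h + bz)}\, \ii_{\gamma_a(-n)},
\end{equation}
where $b \in n q_j - a_j + \ZZ$ in the $j$th ratio.

\begin{theorem}[Mirror theorems]\label{t:mirror}
There are series $\tau_- \in H_-[[t, \bt]]$ and $\tau_+ - h \log y \in H_+[[y, \bt]]$, vanishing at the origin, such that
\[ L_-(\tau_-, z) I_- \in H_-[z][[t, \bt]], \qquad L_+(\tau_+, z) I_+ \in H_+[z][[y, \bt]]. \]
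\end{theorem}

The first statement is proved in the Appendix. The second is \cite[Theorem~25]{CCIT3}: the extended $I$-function of a hypersurface in a toric stack, cut out by a convex line bundle, lies on the Lagrangian cone of the hypersurface. Our bundle $\cO(\eta)$ is convex, being the pullback of $\cO(1)$ under $(x_j^{d_j})_j \colon \PP(G) \to \PP^{N-1}$. A point of the cone lies in $z L(\tau, -z)^{-1} H^*_{CR}(\cZ)[z]$ for a unique $\tau$. Hence $\tau_+$ is invariant under all diagonal symmetries of $w$. Invariant classes are ambient, because the quotient of $\cZ_g$ by these symmetries is a projective space.

Writing the products as ratios of Gamma functions, we find
\begin{equation}\label{e:hom}
I_\pm = z^{-\Gr} \sum_k \frac{\bt^k z^{|a| - |k|}}{k!}\, I_\pm^{a},
\end{equation}
where the coefficients do not involve $z$:
\begin{align*}
I_-^a &= \sum_{n \geq 1} \frac{(-1)^{n + |a|}\, t^n}{(n-1)!} \prod_j \Gamma(q_j n + a_j)\; \varepsilon_{\gamma_a(n)}, \\
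I_+^a &= \sum_{n \geq 0} \frac{y^{n+h}\, \Gamma(1 + n + h)}{\prod_j \Gamma(1 + q_j(n + h) - a_j)}\; \hat\Gamma_{\gamma_a(-n)}(h)\, \ii_{\gamma_a(-n)}.
\end{align*}

Let $r = \prod q_j^{-q_j}$. Comparing the terms $n$ and $n + d$ shows that $I_-^a$ converges for $|t| < r$ and that $I_+^a$ converges for $|t| > r$. It also shows that $I_-^a$ is annihilated by
\[ \prod_{b=1}^d (t \partial_t - b) - (-t)^d \prod_{j=1}^N \prod_{b=0}^{c_j - 1} (q_j t \partial_t + a_j + b). \]
So $I_-^a$ continues to the universal cover $U$ of $\{t : t \neq 0,\ t^d \neq (-r)^d\}$.

Fix $l \in \ZZ$. In the $\log t$-plane, join the half-planes $|t| < r$ and $|t| > r$ by the strip
\begin{equation}\label{e:strip}
2 \pi (l - 1) < d \operatorname{Im} \log y < 2 \pi l.
\end{equation}
The union is simply connected and avoids $t^d = (-r)^d$, so we regard it as a subset of $U$. The $l$th path of \cite{Sh} crosses $|t| = r$ at $\operatorname{Im} \log t^{-d} = (d + 2l - 1)\pi$, which is the middle of this strip.

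\subsection{The correspondence via residues}\label{ss:res}

\begin{proposition}\label{p:res}
The continuation of $I_+^a$ through the strip \eqref{e:strip} is $\UU_l I_-^a$.
\end{proposition}

\begin{proof}
Take $Q \in R$. Put $P = P_l(Q)$, $f = \kappa Q + (1 - \eta) P \in W_l$, and
\[ A(s) = \Gamma(1 - s) \prod_j \Gamma(q_j s + a_j), \qquad F(s) = t^s A(s) f(\gamma_a(s)). \]
The poles of $\Gamma(1-s)$ are the integers $s \geq 1$, and $(1 - \eta)(\gamma_a(s))$ cancels them. Since $d_j a_j \in \ZZ_{\geq 0}$, the poles of $\prod_j \Gamma(q_j s + a_j)$ lie among the integers $s \leq 0$, and $\kappa(\gamma_a(s))$ cancels them. We claim that, with $C_a = -(-1)^{|a|} C$,
\begin{equation}\label{e:halves}
[\Psi_-(Q), I_-^a] = C_a \sum_{n \geq 1} \Res_{s = n} F, \qquad [\Psi_+(P), I_+^a] = C_a \sum_{n \geq 0} \Res_{s = -n} F.
\end{equation}

The first identity follows from \eqref{e:pair-} and $\Res_{s=n} \Gamma(1-s) = (-1)^n/(n-1)!$. For the second, apply \eqref{e:pair+} to the $n$th term of $I_+^a$, with $g = \gamma_a(-n)$, and substitute $s = -n-h$. Then $g\, \be(-h\bq) = \gamma_a(s)$ and $\sin(\pi h)\, dh = (-1)^n \sin(\pi s)\, ds$. The numbers $q_j s + a_j$ differ from $m_j(g) - q_j h$ by integers whose sum is $|a| - n - \age(g)$. By the reflection formula the term contributes
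\[ (-1)^{|a|} C \Res_{s = -n} \; 2i\, y^{-s} \sin(\pi s)\, A(s) P(\gamma_a(s)). \]
Since $2i\, y^{-s} \sin \pi s = -t^s (1 - \eta)(\gamma_a(s))$, this proves \eqref{e:halves}.

It remains to compare the two sums. For $\operatorname{Re} s \geq 1/2$ and $\operatorname{Re} s \leq 1/2$ respectively, write $A(s)$ as
\[ \frac{\pi}{\sin \pi s} \cdot \frac{\prod_j \Gamma(q_j s + a_j)}{\Gamma(s)}, \qquad \prod_j \frac{\pi}{\sin \pi(q_j s + a_j)} \cdot \frac{\Gamma(1-s)}{\prod_j \Gamma(1 - q_j s - a_j)}. \]
As $\sum q_j = 1$, Stirling's formula bounds each ratio of Gamma functions by $r^{-\operatorname{Re} s}$ times a polynomial in $|s|$. At distance at least $1/2$ from $\ZZ$, the trigonometric factors are $O(e^{-\pi |\operatorname{Im} s|})$.

For a character $\xi$ we have $t^s \xi(\gamma_a(s)) = \xi(\gamma_a(0))\, e^{s(\log t + 2 \pi i \wt(\xi)/d)}$. The inequalities \eqref{e:strip} say exactly that
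\[ |\operatorname{Im} \log t + 2 \pi \wt(\xi)/d| < \pi \quad \text{whenever } l \leq \wt(\xi) \leq l + d - 1. \]
Hence, locally uniformly on the strip, there are $B, \delta > 0$ such that
\[ |F(s)| \leq B (1 + |s|)^B\, (|t|/r)^{\operatorname{Re} s}\, e^{-\delta |\operatorname{Im} s|} \quad \text{when } \operatorname{dist}(s, \ZZ) \geq 1/2. \]
So $\frac{1}{2 \pi i} \int_{\operatorname{Re} s = 1/2} F\, ds$ is holomorphic on the strip. For $|t| < r$ we move the contour to the right and obtain $-\sum_{n \geq 1} \Res_{s=n} F$. For $|t| > r$ we move it to the left and obtain $\sum_{n \geq 0} \Res_{s=-n} F$. After continuation, \eqref{e:halves} and Lemma~\ref{l:U} give
\[ [\Psi_+(P), I_+^a] = -[\Psi_-(Q), I_-^a] = [\Psi_+(P), \UU_l I_-^a]. \]
The vectors $\Psi_+(P)$ span $H_+$, so the proposition follows.
\end{proof}

By \eqref{e:hom}, both $I$-functions are now defined over $U$, and
\begin{equation}\label{e:UI}
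I_+ = z^{-\Gr}\, \UU_l\, z^{\Gr} I_-.
\end{equation}

\subsection{The correspondence via $D$-modules}
For an open set $U' \subset U$ let $\cA(U') = \cO^{\mathrm{an}}(U')[z][[\bt]]$. Let $\cD$ be the algebra of operators generated by $t^{\pm 1}$, $z$, $z \partial_t$ and the $z \partial_{t_g}$.

A \emph{Birkhoff factorization} of a matrix series, whose coefficients are Laurent polynomials in $z$, is an expression $M = M' M''$ with invertible factors of the same kind, where $(M')^{\pm 1} = 1 + O(z^{-1})$ and $(M'')^{\pm 1}$ have no negative powers of $z$. It is unique, since the ratio of two choices of $M'$ has both properties.

\begin{lemma}\label{l:birk}
Let $X$ be a Riemann surface and let $M \in \End(H_\pm) \otimes \cO^{\mathrm{an}}(X)[z^{\pm 1}][[\bt]]$. Suppose that $M|_{\bt = 0} = z^{-\Gr} M_0 z^{\Gr}$ with $M_0$ independent of $z$. Write $M_0$ in blocks ordered by increasing degree. Then $M$ has a Birkhoff factorization over the open set where the leading principal block minors of $M_0$ are nonzero.
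\end{lemma}

\begin{proof}
Gaussian elimination writes $M_0$ as a block lower unipotent matrix times an invertible block upper triangular matrix. Conjugating by $z^{-\Gr}$ gives the factorization at $\bt = 0$. Suppose that $(M')^{-1} M (M'')^{-1} = 1 + Y$, with $Y$ of order $n \geq 1$ in $\bt$. Split $Y = Y' + Y''$ into negative and nonnegative powers of $z$. Replacing the factors by $M'(1 + Y')$ and $(1 + Y'') M''$ raises the order of $Y$. Now iterate.
\end{proof}

From now on we abbreviate $L_\pm = L_\pm(\tau_\pm, z)$. The \emph{limit point} is $t = 0$ for the sign $-$ and $y = 0$ for the sign $+$.

\begin{proposition}\label{p:gen}
The $\bt$-coefficients of $\tau_\pm$ and $L_\pm$ converge near the limit point. They extend holomorphically to an open set $U_\pm \subset U$ with discrete complement. The $\cA(U_\pm)$-module $L_\pm^{-1}(H_\pm \otimes \cA(U_\pm))$ is generated by $\cD I_\pm$.
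\end{proposition}

\begin{proof}
We have $z \partial \circ L_\pm^{-1} = L_\pm^{-1} \circ (z \partial + (\partial \tau_\pm) \bullet_{\tau_\pm})$. By Theorem~\ref{t:mirror},
\begin{equation}\label{e:poly}
L_\pm D I_\pm \text{ has no negative powers of } z \text{ for any } D \in \cD.
\end{equation}

We attach an element of $\cD I_\pm$ to each basis vector of $H_\pm$. To $h^n \ii_g$ we attach $(z y \partial_y)^n z \partial_{t_g} I_+$. Given a narrow $g'$, put $n = \min_j d_j m_j(g') \geq 1$ and $g = g' \jj^{-n}$. Then $N_g \geq 1$ and $m(g') = m(g) + n \bq$. To $\varphi_{g'}$ we attach $(z \partial_t)^{n-1} z \partial_{t_g} (t^{-1} I_-)$. Let $M_\pm$ be the matrix with these columns.

By \eqref{e:bigI} and \eqref{e:I+}, the matrices $M_-$ and $y^{-h/z} M_+$ are holomorphic at their limit points, and equal the identity there when $\bt = 0$. So \eqref{e:poly} shows that
\[ M_- = L_-^{-1} \cdot (L_- M_-), \qquad y^{-h/z} M_+ = (y^{-h/z} L_+^{-1}) \cdot (L_+ M_+) \]
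are Birkhoff factorizations over $\CC[[t, \bt]]$ and $\CC[[y, \bt]]$.

By \eqref{e:hom}, these matrices satisfy the hypothesis of Lemma~\ref{l:birk}, and their minors equal $1$ at the limit point. Apply the lemma on a small disc. By uniqueness the formal factors are the Taylor series of the analytic ones, so they converge.

Next apply the lemma to $M_\pm$ on $U$. The factor $y^{h}$ is block lower unipotent and does not change the minors, so their zero set is discrete. Let $U_\pm$ be its complement. The first Birkhoff factor extends $L_\pm^{-1}$ to $U_\pm$, and applying it to the unit extends $\tau_\pm$. The second factor is invertible over $\cA(U_\pm)$, so the columns of $M_\pm$ generate the stated module. This module contains all of $\cD I_\pm$, because \eqref{e:poly} persists on the connected set $U_\pm$.
\end{proof}

In particular the pulled back connections $\nabla^\pm = \tau_\pm^* \nabla$ extend to $U^\circ = U_- \cap U_+$, with fundamental solutions $L_\pm z^{-\Gr}$. The identity \eqref{e:S} continues to hold there.

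\begin{theorem}\label{t:LGCY}
For each $l \in \ZZ$ there is an element $\Theta_l \in \Hom(H_-, H_+) \otimes \cA(U^\circ)$, invertible over $\cA(U^\circ)$, with the following properties.
\begin{itemize}
\item It is a gauge equivalence: $\nabla^+ \circ \Theta_l = \Theta_l \circ \nabla^-$.
\item For every $E \in D(w,G)$ pushed forward from $D(BG)$,
\[ \Theta_l \big( \bs_-(E)(\tau_-, z) \big) = \bs_+(\Orlov_l(E))(\tau_+, z), \]
and $\Theta_l$ maps the narrow integral structure onto the ambient one.
\item It satisfies $S_+(\Theta_l \alpha, \Theta_l \beta) = -S_-(\alpha, \beta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Define
\[ \Theta_l = L_+ z^{-\Gr}\, \UU_l\, z^{\Gr} L_-^{-1}. \]
The isomorphism $z^{-\Gr} \UU_l z^{\Gr}$ commutes with $\cD$, and it sends $I_-$ to $I_+$ by \eqref{e:UI}. By Proposition~\ref{p:gen} it maps $L_-^{-1}(H_- \otimes \cA(U^\circ))$ onto $L_+^{-1}(H_+ \otimes \cA(U^\circ))$. Thus $\Theta_l$ and its inverse have entries in $\cA(U^\circ)$.

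By definition $\Theta_l L_- z^{-\Gr} = L_+ z^{-\Gr} \UU_l$. So $\Theta_l$ takes a fundamental solution to a fundamental solution, which is the first point. The second follows from Lemma~\ref{l:U}, Proposition~\ref{p:orlov} and the bijectivity of $P_l$. The third follows from Lemma~\ref{l:U} and \eqref{e:S}.
\end{proof}

\section{Relation to the LG/CY cube}\label{s:cube}

This section is not used in the proof of Theorem~\ref{t:LGCY}. We show that the same tools give the remaining faces of the cube in \cite{Sh}, and that our mirror maps are the ones defined there.

Let $\cY_- = [\CC^N/G]$ and $\cY_+ = \operatorname{tot} \cO_{\PP(G)}(\eta^{-1})$, with zero sections $\iota$ and projections $\pi$. Replacing $w$ by $0$ in the proof of Proposition~\ref{p:orlov} shows that the window equivalence $D(\cY_-) \to D(\cY_+)$ sends the class $\iota_* Q$ to $\iota_* P_l(Q)$. Such classes generate the $K$-groups with support on the zero sections, and $\pi_* \iota_*$ is the identity. Comparing with Proposition~\ref{p:orlov} gives the commuting square of $K$-groups \cite[Theorem~1.2]{Sh}.

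The narrow cohomology of $\cY_\pm$ is the image of compactly supported cohomology. For $\cY_-$ it is spanned by the $\ii_g$ with $g$ narrow, and for $\cY_+$ it consists of the multiples of $h$. Both spaces are proper over the affine variety $\CC^N/G$. Their evaluation maps are therefore proper, so the solutions $L^{\cY_\pm}$ are defined non-equivariantly and preserve narrow cohomology. Define isomorphisms from narrow cohomology to $H_\pm$, and changes of variables, by
\begin{align*}
\Delta_-(\ii_g) &= \varphi_g, & \mu_-(\tau) &= \Delta_- \sum\nolimits_\nu \dbr{\ii_\jj, T_\nu}^{\cY_-} T^\nu, \\
\Delta_+(-h\alpha) &= \alpha|_\cZ, & \mu_+(\tau) &= \Delta_+ \sum\nolimits_\nu \dbr{-h, T_\nu}^{\cY_+} T^\nu - \pi i h.
\end{align*}

\begin{proposition}[{\cite[Theorem~1.1]{Sh}}]
The map $2 \pi i z \Delta_\pm$ identifies the narrow quantum $D$-module of $\cY_\pm$ with the pullback under $\mu_\pm$ of the quantum $D$-module on $H_\pm$, and multiplies the pairing by $\pm 1$. It sends the flat section of $\iota_* Q$ to that of $\bk(Q)$ for the sign $-$, and the flat section of $\iota_* P$ to that of $P|_\cZ$ for the sign $+$.
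\end{proposition}

\begin{proof}
The analogue of Theorem~\ref{t:mirror} holds for $\cY_\pm$, by the non-equivariant limit of the toric mirror theorem \cite[Theorem~31]{CCIT2}. Here $I^{\cY_-}$ is \eqref{e:bigI} with $b \in a_j + \ZZ$ running over $0 \leq b < a_j$, and with $\ii_{\gamma_a(0)}$ in place of $\varphi_{\gamma_a(1)}$. The function $I^{\cY_+}$ is \eqref{e:I+} with $t^{-n-h/z} \prod_{b=0}^{n-1} (-h - bz)$ in place of $y^{n + h/z} \prod_{b=1}^n (h + bz)$. Term by term,
\[ \Delta_-(z \partial_{u_\jj} I^{\cY_-}) = \cI, \qquad \Delta_+(z t \partial_t I^{\cY_+}) = e^{\pi i h/z} I_+. \]

The mirror map of $I^{\cY_-}$ is a formal isomorphism. To make that of $I^{\cY_+}$ a submersion, apply $\exp(\sum_{g} \sum_{0 < n < N_g} v_{g,n} (z y \partial_y)^n \partial_{t_g})$ to both $I^{\cY_+}$ and $I_+$, with new formal variables $v_{g,n}$. This preserves the second identity. It also preserves the mirror theorems, because flows of the form $\exp(\Phi(z\partial)/z)$ take families on a Lagrangian cone to families on that cone \cite{CCIT1, Giv}.

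Now form the matrices $M_\pm$ as in Proposition~\ref{p:gen}. The two sides of each identity give two formal Birkhoff factorizations. By uniqueness,
\[ \Delta_- L^{\cY_-} = L_- \Delta_-, \qquad \Delta_+ L^{\cY_+} = L_+ e^{-\pi i h/z} \Delta_+, \]
where each $L$ is evaluated at its own mirror map. Inverting and applying to the unit of $H_\pm$ gives $\tau_\pm = \mu_\pm(\tau^{\cY_\pm})$.

The maps $\Delta_\pm$ lower $\Gr$ by one and multiply the state space pairing by $\mp 1$, while the central charge drops from $N$ to $N-2$. This gives the claims about the connections and pairings. The claim about flat sections reduces to
\[ \Delta_- \Psi(\iota_* Q) = 2 \pi i\, \Psi_-(Q), \qquad \Delta_+ \Psi(\iota_* P) = 2 \pi i\, e^{\pi i h} \Psi_+(P). \]
The first holds because $\iota_* Q = \kappa Q$. The second follows from $\iota_* P = (1 - \eta) P$ and $\Gamma(1+h) \Gamma(1-h) (1 - e^{2 \pi i h}) = -2 \pi i h\, e^{\pi i h}$.
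\end{proof}

\begin{remark}
The composites $\mu_\pm(\tau^{\cY_\pm})$, restricted to the variables $(t, \bt)$, are the mirror maps of \cite{Sh}. So they agree with our $\tau_\pm$. Moreover $\Delta_+^{-1} \Theta_l \Delta_-$ is a gauge equivalence between the narrow quantum $D$-modules of $\cY_-$ and $\cY_+$. The narrow crepant transformation theorem is thus a consequence of Theorem~\ref{t:LGCY}.
\end{remark}

\section{Appendix}

Here we prove the first half of Theorem~\ref{t:mirror}, in the following form. It can also be extracted from \cite{LPS}; see \cite{CIR, RR} for $G = \langle \jj \rangle$.

\begin{proposition}
There is a series $\sigma \in H_-[[u]]$ with $\sigma(0) = 0$ such that $L_-(\sigma, z)\, \cI(u, z) \in H_-[z][[u]]$.
\end{proposition}

\subsection{Light markings}
Let $\overline M$ be a Hassett space \cite{Has} of genus zero curves with at least two ordinary markings and some light markings. Light markings may collide with each other. Label each ordinary marking $p$ by a narrow $g$ and put $a^p = m(g) - \bq$. Label each light marking $p$ by any $g \in G$ and put $a^p = m(g)$. In both cases $d_j a_j^p \in \ZZ_{\geq 0}$. Consider roots
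\[ \cL_j^{\otimes d_j} \cong \omega \Big( -\sum_p d_j a_j^p\, p \Big), \qquad 1 \leq j \leq N, \]
with orbifold structure allowed at the nodes. They exist when $2 \bq + \sum a^p \in \ZZ^N$, and are then unique up to isomorphism. Their moduli stack has coarse space $\overline M$, and we identify the two rational cohomology rings.

The $d_j$th power of a section of $\cL_j$ is a section of $\omega$, hence is zero. So $\mathcal E = \bigoplus_j R^1 \pi_* \cL_j$ is a vector bundle. Define invariants by integrating $\psi$-classes against $c_{\mathrm{top}}(\mathcal E)/|G|$ over $\overline M$, and set them equal to zero if the roots do not exist. With no light markings these are the narrow FJRW invariants, by the concavity axiom \cite[Theorem~4.1.8]{FJR}.

On a boundary divisor the two branches of the node acquire labels $g$ and $g^{-1}$ in $G$. The bundle $\cL_j$ has no sections on either side, since a form on a rational curve cannot have just one simple pole. If $g$ is narrow, the normalization sequence shows that $\mathcal E$ is the sum of the bundles of the two sides. If $m_j(g) = 0$, it shows that $\mathcal E$ contains the fiber of $\cL_j$ at the node as a subbundle. The residue trivializes the $d_j$th power of this fiber, so $c_{\mathrm{top}}(\mathcal E)$ vanishes on the divisor. The invariants therefore satisfy the splitting axiom with state space $H_-$.

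\subsection{Removing the light markings}
Let double brackets now include ordinary insertions of $\tau \in H_-$ and also light markings, a light marking with label $g$ being counted by $u_g$. For a coordinate vector field $\partial$ in $(\tau, u)$ put
\[ M(\tau, u, z) \alpha = \alpha + \sum_\nu \dbr{\alpha, \frac{T_\nu}{z - \psi}} T^\nu, \qquad A_\partial\, \alpha = \sum_\nu \partial \dbr{\alpha, T_\nu} T^\nu. \]
Then $M(\tau, 0, z) = L_-(\tau, z)^{-1}$. The class $\psi$ at an ordinary marking is the sum of the boundary divisors which separate it from a second ordinary marking and any chosen third marking. By the splitting axiom,
\[ z\, \partial M = M A_\partial. \]
Equality of mixed partial derivatives shows that the operators $A_\partial$ commute.

Define $\sigma(\tau, u)$ by $M \varphi_\jj = \varphi_\jj + \sigma/z + O(z^{-2})$, so that $A_\partial \varphi_\jj = \partial \sigma$. Since $\sigma(\tau, 0) = \tau$, we may take $(\sigma, u)$ as formal coordinates. In these coordinates $A_{\partial/\partial \sigma^\nu} \varphi_\jj = T_\nu$ and $A_{\partial/\partial u_g} \varphi_\jj = 0$. Commutativity gives $A_{\partial/\partial u_g} T_\nu = 0$ for all $\nu$. Hence $M$ depends only on $\sigma$, that is,
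\begin{equation}\label{e:ML}
M(\tau, u, z) = L_-(\sigma(\tau, u), z)^{-1}.
\end{equation}

\subsection{Localization}
Consider a parametrized $\PP^1$ with a possibly empty chain of rational curves attached at $\infty$. It carries light markings, and one ordinary marking at the far end, where we insert $\beta \in H_-$. The moduli space is the smooth projective Hassett space with weights $(1, \frac23, \frac23, \epsilon, \ldots, \epsilon)$, the points of weight $\frac23$ being $0, 1 \in \PP^1$. Define $\mathcal E$ as before, with $a^p = 0$ at these two points.

Let $\CC^*$ scale the coordinate $x$ of $\PP^1$, with tangent weight $z$ at $0$. A finite cover of $\CC^*$ acts on the roots. The equivariant integral of $c_{\mathrm{top}}(\mathcal E)/|G|$ is a polynomial in $z$, and we compute it by localization.

On a fixed component, some light markings lie at $0$ and the others lie on the chain. Let $k$ count the labels of those at $0$, and put $a = a(k)$. The normal bundle has Euler class $z^{|k|}(-z - \psi)$, where the last factor is omitted if the chain is empty. The chain receives the label $\gamma_a(1)$ at the node, and the contribution vanishes unless this label is narrow. By \v Cech cohomology, $H^1(\PP^1, \cL_j)$ then has the basis
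\[ x^b (dx/x)^{q_j}, \qquad 0 < b < q_j + a_j, \quad b \in q_j + a_j + \ZZ, \]
with weights $-bz$. So the parametrized component contributes exactly the $k$th term of \eqref{e:bigI}. Summing over all sets of light markings gives
\[ \langle \cI, \beta \rangle + \dbr{\frac{\cI}{-z - \psi}, \beta} \Big|_{\tau = 0} = \big\langle \cI, M(0, u, -z) \beta \big\rangle = \big\langle L_-(\sigma(0,u), z)\, \cI, \beta \big\rangle, \]
where the last step uses \eqref{e:ML}. Every $u$-coefficient of this series is a polynomial in $z$, for every $\beta$. This proves the proposition. \qed

\end{document}
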